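\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Threshold Pivoting for Pseudometric-Weighted and Chromatic Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation Clustering (CC) asks for a partition that agrees as well as possible with pairwise similarity labels. In \emph{pseudometric-weighted} CC the pairs carry weights obeying the triangle inequality, and in \emph{Chromatic} CC (CCC) pairs and clusters carry colors. We give one scheme for rounding the cluster LP that improves the best known ratio for all three problems. It achieves $\frac{12}{7}+\varepsilon$ for pseudometric weights (previously $2+\varepsilon$) and $\frac32+\varepsilon$ for CCC (previously $\frac{18}{11}+\varepsilon$). Both constants are optimal for the triple-based analysis of cluster sampling combined with pivoting. With an additional variance inequality, the scheme achieves $\frac{18}{13}+\varepsilon$ for classical CC, where $\frac{18}{13}<1.3847$ (previously $1.3865+\varepsilon$). All the inequalities are proved by hand.
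\end{abstract}

\section{Introduction}

In \emph{Correlation Clustering} (CC)~\cite{BBC}, every pair of objects is marked as similar or dissimilar. One seeks a partition, with any number of parts, that contradicts as few marks as possible.

Similarity often comes in several kinds. \emph{Chromatic Correlation Clustering} (CCC)~\cite{Bonchi} records the kind as a color. Each cluster must choose one color, and it satisfies only the pairs of that color.

Marks may also differ in importance. With arbitrary weights on the pairs, the Unique Games Conjecture rules out any constant factor. Constant factors are achievable when the weights form a \emph{pseudometric}~\cite{CG}. This setting includes CC on complete bipartite and multipartite graphs.

\subsection{Related Works}

For CC, pivoting~\cite{ACN} with the standard LP gives the factor $2.06$~\cite{CMSY}. Cao et al.~\cite{Cao} introduced the stronger \emph{cluster LP}. They showed how to solve it approximately, rounded it with factor $1.485$, and proved that its integrality gap is at least $\frac43$. The best known factor is $1.3865+\varepsilon$, due to Garc\'ia-Soriano and Schohn~\cite{GS}.

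Using the standard LP, Fan, Lee and Lee~\cite{FLL25} obtained $\frac{10}3$ for pseudometric weights and $2.15$ for CCC, the latter improving on~\cite{Xiu}. They later extended the cluster LP to both problems, reaching $\frac{18}{11}+\varepsilon$ for CCC~\cite{LFL} and $2+\varepsilon$ for pseudometric weights~\cite{FLL26}. The last paper remarks that adding a pivot algorithm would give some factor below $2$, but it does not work one out.

\subsection{Our Results}

\paragraph{Our Contributions.}
\begin{theorem}\label{thm:main}
For each problem below, any feasible solution of its cluster LP can be rounded in polynomial time to a clustering whose expected cost is at most $\alpha$ times the value of the solution. Consequently, for every fixed $\varepsilon>0$, the problem has a randomized polynomial-time $(\alpha+\varepsilon)$-approximation.
\begin{center}
\begin{tabular}{lccc}
\toprule
Problem & Factor in \cite{FLL25} & Best previous factor & $\alpha$\\
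\midrule
Pseudometric-weighted CC & $10/3$ & $2+\varepsilon$ \cite{FLL26} & $12/7$\\
CCC & $2.15$ & $18/11+\varepsilon$ \cite{LFL} & $3/2$\\
CC & -- & $1.3865+\varepsilon$ \cite{GS} & $18/13$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

Theorems~\ref{thm:wlb} and~\ref{thm:clb} show that no rounding function improves $\frac{12}7$ or $\frac32$ if every triangle must pay for itself. These are limits of a method. We do not determine the integrality gaps, which lie between $\frac43$ and the respective values of $\alpha$.

\paragraph{Technical Overview.}
As in~\cite{Cao}, we return the better of two clusterings. One samples clusters from the LP, and the other uses pivots. Our new ingredient is the pivot rule. The pivot draws one LP cluster and one threshold. The threshold, shared by all vertices, decides who follows the drawn cluster and who simply rounds its LP value to the nearest integer. The joining probabilities become a steepened linear function of the LP values. Pairs with disjoint LP supports still never join together, and pairs with nested supports remain nested. These properties reduce the triangle inequalities to short computations.

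\paragraph{Paper Organization.}
Section~\ref{sec:pre} gives the relaxations, Section~\ref{sec:algo} the algorithms, and Section~\ref{sec:round} the rounding functions. Section~\ref{sec:analysis} proves the upper and lower bounds, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

An instance of CC is a complete graph on $V$ whose edges are positive or negative. A partition \emph{violates} the positive edges that it cuts and the negative edges that it does not cut. The \emph{cluster LP} has variables $z_S\ge0$ for nonempty $S\subseteq V$, with $\sum_{S\ni v}z_S=1$ for every $v$. Put
\[
y_{uv}=\sum_{S\ni u,v}z_S,\qquad x_{uv}=1-y_{uv}.
\]
The LP minimizes $\sum_e\ell_e$, where $\ell_e=x_e$ for positive edges and $\ell_e=y_e$ for negative edges.

We number the edges of a triangle $1,2,3$ and write $\{i,j,l\}=\{1,2,3\}$. If $t$ is the total $z$-mass of the sets containing the whole triangle, then
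\begin{equation}\label{eq:t}
\max\{0,\,y_j+y_l-1\}\le t\le y_i\qquad\text{for all }i.
\end{equation}
In particular, $x$ satisfies the triangle inequality.

\subsection{Pseudometric-weighted Correlation Clustering}

Here violating $uv$ costs $w_{uv}\ge0$, where $w_{uv}\le w_{us}+w_{sv}$ for all $u,v,s$. The LP objective is $\sum_ew_e\ell_e$. In the other two problems we set $w\equiv1$.

\subsection{Chromatic Correlation Clustering Problem}

Each edge has a color $\phi(e)\in L$ or is negative, written $\phi(e)=\gamma$. Each cluster receives a color from $L$. A colored edge is violated unless it lies inside a cluster of its own color. A negative edge is violated if it lies inside any cluster.

The chromatic cluster LP~\cite{LFL} has variables $z_S^c\ge0$. Put
\[
m_v^c=\sum_{S\ni v}z_S^c,\qquad y_{uv}^c=\sum_{S\ni u,v}z_S^c,\qquad Y_e=\sum_{c}y_e^c .
\]
The constraints are $\sum_cm_v^c=1$ for all $v$. The objective is $\sum_e\ell_e$, with $\ell_e=1-y_e^{\phi(e)}$ for colored edges and $\ell_e=Y_e$ for negative edges.

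We use the following result as a black box. It is proved in~\cite{Cao} for CC, in~\cite[Theorem~1.2]{FLL26} for pseudometric weights, and in~\cite[Theorem~2]{LFL} for CCC.

\begin{theorem}\label{thm:solve}
For each of the three problems and every fixed $\varepsilon>0$, a randomized polynomial-time algorithm outputs, with high probability, an explicit feasible solution of the cluster LP of value at most $(1+\varepsilon)\mathrm{OPT}$. Here $\mathrm{OPT}$ is the cost of an optimal clustering.
\end{theorem}

The second assertion of Theorem~\ref{thm:main} therefore follows from the first, by taking the best of $O(\varepsilon^{-1}\log|V|)$ roundings.

\section{Approximation Algorithm}\label{sec:algo}

We run two procedures and return the cheaper clustering.

The first is \emph{cluster sampling}~\cite{Cao}. Repeatedly draw a set $S$, with its color if there is one, with probability proportional to its LP value. Make a cluster of its still unclustered vertices. The first drawn set that meets an edge $e$ decides that edge. Hence $e$ ends inside a cluster with probability $y_e/(2-y_e)$. In CCC, it ends inside a cluster of color $c$ with probability $y_e^c/(2-Y_e)$. Let $\kappa_e$ be the resulting probability that $e$ is violated.

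The second is Algorithm~\ref{alg:pivot}. Its parameters are a function $h$, a set of \emph{guided} edges, and a number $b_e\in[0,2]$ for each unguided edge. They are specified in Section~\ref{sec:round}.

\begin{algorithm}[h]
\caption{\textsc{Threshold-Pivot}}\label{alg:pivot}
\begin{algorithmic}
\State $W\gets V$.
\While{$W\neq\emptyset$}
\State Independently draw $v\in W$ uniformly and $\theta\in[0,1)$ uniformly.
\State Draw $S\ni v$ with probability $z_S$.
\For{$u\in W\setminus\{v\}$}
\If{$uv$ is unguided} $u$ joins independently with probability $b_{uv}/2$.
\ElsIf{$\theta<h(y_{uv})$} $u$ joins if and only if $u\in S$.
\Else{} $u$ joins if and only if $y_{uv}>\frac12$.
\EndIf
\EndFor
\State Output $v$ and the joining vertices as a cluster, and remove them from $W$.
\EndWhile
\end{algorithmic}
\end{algorithm}

For CCC we first form the disjoint majority classes $V_c=\{v:m_v^c>\frac12\}$, as in~\cite{Xiu}. Vertices in no class become singletons. We run Algorithm~\ref{alg:pivot} on each $V_c$ and give its clusters the color $c$. The LP solution used on $V_c$ consists of the sets $S\cap V_c$ with masses $z_S^c$, and the singletons $\{v\}$ with additional masses $1-m_v^c$. Thus $y_e=y_e^c$ inside $V_c$. There we call an edge \emph{positive} ($+$) if its color is $c$, and \emph{neutral} ($\circ$) if it has another color in $L$.

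For a target factor $\alpha<2$, put $\Lambda=2\alpha/(2-\alpha)$. Define the \emph{budget} of $e$ as $B_e=\Lambda\ell_e-\frac\Lambda2\kappa_e$.

\begin{lemma}[cf.~\cite{Cao}]\label{lem:mix}
If the pivot procedure has expected cost at most $\sum_ew_eB_e$, then the cheaper clustering has expected cost at most $\alpha\sum_ew_e\ell_e$.
\end{lemma}
\begin{proof}
The minimum of two costs is at most any weighted average of them, and $\frac\alpha2\kappa_e+(1-\frac\alpha2)B_e=\alpha\ell_e$.
\end{proof}

Without colors, positive and negative edges have budgets $\beta^+(x_e)$ and $\beta^-(y_e)$, where
\[
\beta^+(x)=\frac{\Lambda x^2}{1+x},\qquad
\beta^-(y)=\frac{\Lambda y}{2}\Bigl(\frac32-\frac{y}{2(2-y)}\Bigr).
\]
Both functions increase on $[0,1]$. The first is convex and the second is concave. Also $\beta^-(y)\ge\Lambda y/2$ on $[0,1]$, and $\beta^-(y)\ge2\Lambda y/3$ on $[0,\frac12]$. We will use the identity
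\begin{equation}\label{eq:tangent}
\beta^+(x)=\frac\Lambda6+\frac{5\Lambda}9\Bigl(x-\frac12\Bigr)+\frac{4\Lambda}{9}\cdot\frac{(x-\frac12)^2}{1+x}.
\end{equation}
In CCC, a negative edge has budget $\beta^-(Y_e)$. For a colored edge, put $y^*=y_e^{\phi(e)}$ and $o=Y_e-y^*$. Then
\begin{equation}\label{eq:colorbudget}
B_e=\frac\Lambda2\Bigl(1-2y^*+\frac{y^*}{2-y^*-o}\Bigr)\ge\beta^+(1-y^*),
\end{equation}
with equality when $o=0$.

\section{Rounding Functions}\label{sec:round}

For a slope $k>1$, define
\[
f(y)=\min\Bigl\{1,\max\Bigl\{0,\tfrac12+k\bigl(y-\tfrac12\bigr)\Bigr\}\Bigr\}.
\]
Note that $f(y)+f(1-y)=1$. Put $h(0)=0$, $h(y)=f(y)/y$ for $0<y\le\frac12$, and $h(1-y)=h(y)$. The function $h$ is nondecreasing on $[0,\frac12]$, and $h(\frac12)=1$. A vertex attached to the pivot by a guided edge $e$ joins with probability $q_e:=f(y_e)$. It stays out with probability $p_e:=1-q_e=f(x_e)$.

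\begin{lemma}\label{lem:joint}
Let two vertices be attached to the pivot by guided edges with $y_1\ge y_2$. Let $t$ be the probability that both lie in $S$, and $J$ the probability that both join.
\begin{enumerate}
\item[(a)] $J=q_2-\min\{h(y_1),h(y_2)\}\,(y_2-t)$.
\item[(b)] $J=\max\{0,q_1+q_2-1\}$ at $t=\max\{0,y_1+y_2-1\}$, and $J=q_2$ at $t=y_2$.
\item[(c)] $f(t)\le J\le kt$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We compute the probability that the second vertex joins and the first does not. If $\theta<\min\{h(y_1),h(y_2)\}$, both vertices follow $S$, and this probability is $y_2-t$. For other $\theta$ the event is impossible, as follows.
\begin{itemize}
\item Suppose $\theta\ge h(y_1)$. If $y_1>\frac12$, the first vertex joins. If $y_1\le\frac12$, then $h(y_2)\le h(y_1)$ and the second stays out.
\item Suppose $\theta\ge h(y_2)$. If $y_2\le\frac12$, the second vertex stays out. If $y_2>\frac12$, then $h(y_1)\le h(y_2)$ and the first joins.
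\end{itemize}

(b) If $y_1+y_2\le1$, the minimum in (a) is $h(y_2)$, and $t=0$ gives $J=0$. Otherwise the minimum is $h(x_1)$, and $t=y_2-x_1$ gives $J=q_2-p_1$. The value at $t=y_2$ is immediate.

(c) Since $f$ is $k$-Lipschitz and $f(0)=0$, the bound $J\le kt$ holds at both endpoints in (b). It holds between them because $J$ is affine in $t$. The bound $J\ge f(t)$ is clear if $f(t)=0$. It is also clear if $q_2=1$, since then $h(y_2)=0$. Otherwise $f$ has slope $k$ on $[t,y_2]$, so $q_2-f(t)\ge y_2-t$, and (a) applies.
\end{proof}

\subsection{Choice of Parameters}
\begin{center}
\begin{tabular}{lcccl}
\toprule
Problem & $\alpha$ & $\Lambda$ & $k$ & Guided edges\\
\midrule
Pseudometric-weighted CC & $12/7$ & $12$ & $3$ & all\\
CCC & $3/2$ & $6$ & $5/3$ & positive\\
CC & $18/13$ & $9/2$ & $2$ & positive\\
\bottomrule
\end{tabular}
\end{center}
An unguided negative edge has $b_e=\min\{2,\beta^-(y_e)\}$, and a neutral edge has $b_e=\min\{2,B_e-1\}$. The latter is nonnegative: a neutral edge has $y^*<\frac12$, so $B_e\ge\beta^+(\frac12)=1$ by~\eqref{eq:colorbudget}.

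\subsection{Comparison with Prior Work}

In~\cite{Cao}, a positive edge either follows $S$ or ignores it, according to its LP value. The rule of~\cite{GS} interpolates between these modes by adding vertices outside $S$ with independent coins. Both papers round negative edges independently of $S$. Our rule both adds and removes vertices, and it couples these decisions through $\theta$. Shared thresholds are a familiar device in labeling problems~\cite{KT}.

For CCC, the pivot step of~\cite{LFL} does not use $S$. That paper observes that majority classes cannot give a factor below $\frac32$, which is the value attained here.

\section{Triple-based Analysis}\label{sec:analysis}

Fix the set $W$ of remaining vertices, a pivot in $W$, and an edge $e$ inside $W$. Let $T$ be the probability that the new cluster contains at least one endpoint of $e$. Let $J$ be the probability that it contains both. The expected budget released by $e$, minus its expected violation, is
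\[
D=\begin{cases}(B_e-1)T+J,&e\text{ positive},\\ B_eT-J,&e\text{ negative},\\ (B_e-1)T,&e\text{ neutral}.\end{cases}
\]
When the pivot is an endpoint of $e$, we have $T=1$ and write $D_e^0$. In a triangle, $D_i,T_i,J_i$ refer to edge $i$ with the opposite vertex as pivot. If edges $j$ and $l$ are guided, then $T_i=q_j+q_l-J_i$.

Each edge is decided exactly once, when it first loses an endpoint. Summing over the rounds, as in~\cite{ACN,CMSY,Cao}, the hypothesis of Lemma~\ref{lem:mix} holds provided that, for every $W$,
\begin{equation}\label{eq:goal}
\sum_{e\subseteq W}2w_eD_e^0+\sum_{\text{triangles in }W}(w_1D_1+w_2D_2+w_3D_3)\ge0 .
\end{equation}

For the lower bounds, define a \emph{triple-based certificate} for the factor $\alpha$ as follows. It consists of a probability $\lambda\in[0,1)$ of using cluster sampling, and a pivot rule. Under this rule a vertex joins with a probability $g^\pm(x_e)$ determined by the sign and LP value of its edge to the pivot. The joining events may be correlated arbitrarily. With budgets $(\alpha\ell_e-\lambda\kappa_e)/(1-\lambda)$, every $D_e^0$ and every triangle term of~\eqref{eq:goal} must be nonnegative, for all instances and all feasible LP solutions.

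\subsection{Pseudometric-weighted Correlation Clustering}

\begin{theorem}\label{thm:wlb}
Every triple-based certificate for pseudometric-weighted CC has $\alpha\ge\frac{12}7$.
\end{theorem}
\begin{proof}
Let $B(x)=\bigl(\alpha x-\frac{2\lambda x}{1+x}\bigr)/(1-\lambda)$ be the budget of a positive edge. The conditions $D^0_e\ge0$ give $B(x)\ge1-g^+(x)\ge0$ and $g^-(1)=0$. Letting $x\to0$ yields $\lambda\le\alpha/2$.

Suppose $\alpha<\frac{12}7$. Then $\frac\alpha3+\frac\lambda2<1$, which means $B(\frac13)<1$.

Distances $r,r',r+r'\le1$ are realized by a feasible solution. Take three unit intervals starting at $0$, $r$ and $r+r'$, and let $z_S$ be the length covered by exactly the intervals in $S$. We use the weights $(1,1,0)$.

For distances $(\frac13,1,\frac23)$ with signs $(+,-,+)$, we have $D_1=(B(\frac13)-1)g^+(\frac23)$ and $D_2\le0$. Hence $g^+(\frac23)=0$. For distances $(\frac13,\frac13,\frac23)$ with signs $(+,+,+)$, we then have $D_1=D_2=(B(\frac13)-1)g^+(\frac13)$. Hence $g^+(\frac13)=0$, contradicting $B(\frac13)\ge1-g^+(\frac13)$.
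\end{proof}

\begin{theorem}\label{thm:w}
With $\Lambda=12$ and $k=3$, inequality~\eqref{eq:goal} holds for all pseudometric weights.
\end{theorem}
\begin{proof}
Here $f$ vanishes on $[0,\frac13]$ and equals $1$ on $[\frac23,1]$. Also $\beta^+(\frac13)=1$, $\beta^-(y)\ge6y$ and $f(y)\le3y$. So $D_e^0$, which equals $\beta^+(x_e)-f(x_e)$ or $\beta^-(y_e)-f(y_e)$, is nonnegative.

As observed in~\cite{FLL25}, the weight vector of a triangle is a nonnegative combination of $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. It therefore suffices to prove $D_1+D_2\ge0$ for any two edges of a triangle.

A positive edge with $x_i\ge\frac13$ has $D_i\ge0$. So does a negative edge, because $J_i\le6tT_i\le\beta^-(y_i)T_i$. To see the first inequality, let $y_j\ge y_l$.
\begin{itemize}
\item If $y_j>\frac12$, then $T_i\ge\frac12$ and $J_i\le3t$ by Lemma~\ref{lem:joint}(c).
\item Otherwise $J_i=h(y_l)t\le3q_lt\le3tT_i$, since $h(y_l)=0$ unless $y_l>\frac13$.
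\end{itemize}

We may thus assume that edge $1$ is positive with $x_1<\frac13$. Then $q_1=1$, $T_2=1$ and $J_2=q_3$. Put $\delta=1-\beta^+(x_1)\in(0,1]$.

\emph{Edge $2$ is positive.} Using $q_2\le1$ and $q_3\ge J_1$,
\[
D_1+D_2=\beta^+(x_2)-1-\delta q_2+(1-\delta)q_3+(1+\delta)J_1\ge\beta^+(x_1)+\beta^+(x_2)-2+2J_1 .
\]
Put $r=x_1+x_2$. The tangent to $\beta^+$ at $\frac13$ gives $\beta^+(x_1)+\beta^+(x_2)-2\ge\frac{21}4(r-\frac23)$, which settles $r\ge\frac23$. For $r<\frac23$, Lemma~\ref{lem:joint}(c) and~\eqref{eq:t} give $J_1\ge f(1-r)=\min\{1,2-3r\}$. If $J_1=1$, we are done. Otherwise $D_1+D_2\ge(6-\frac{21}4)(\frac23-r)>0$.

\emph{Edge $2$ is negative.} Now $D_1+D_2\ge6y_2-q_3-T_1$, which is nonnegative if $y_2\ge\frac13$. Otherwise $q_2=0$, so $T_1=q_3$. Since $y_3\le y_2+x_1\le y_2+\frac13$, we have $q_3\le3y_2$, and the sum is again nonnegative.
\end{proof}

\subsection{Chromatic Correlation Clustering}

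\begin{theorem}\label{thm:clb}
Every triple-based certificate for unweighted CC, and hence for CCC, has $\alpha\ge\frac32$.
\end{theorem}
\begin{proof}
As in Theorem~\ref{thm:wlb}, $\lambda\le\alpha/2$ and $g^-(1)=0$. If $\alpha<\frac32$, then $\frac\alpha2+\frac\lambda3<1$, which means $B(\frac12)<1$. For distances $(\frac12,\frac12,1)$ with signs $(+,+,-)$, the triangle term is at most $2(B(\frac12)-1)g^+(\frac12)$. So $g^+(\frac12)=0$, contradicting $B(\frac12)\ge1-g^+(\frac12)$.
\end{proof}

The next lemma handles unguided edges, both here and in Section~\ref{sec:cc}.

\begin{lemma}\label{lem:unguided}
Suppose that exactly the positive edges are guided, and that each of them has $B_e\ge p_e$. Then every $D_e^0$ is nonnegative, and $D_1+D_2+D_3\ge0$ for triangles with at most one positive edge.

If exactly edges $1$ and $2$ are positive, put $s=q_1+q_2$, $J=J_3$ and $b=b_3$. Then for any numbers $\delta_i\ge1-B_i$,
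\begin{equation}\label{eq:two}
D_1+D_2+D_3\ge-\delta_1q_2-\delta_2q_1+b\Bigl(\frac{3s-\delta_1p_2-\delta_2p_1}{2}-J\Bigr)-\sigma J,
\end{equation}
where $\sigma=1$ if edge $3$ is negative and $\sigma=0$ if it is neutral.
\end{lemma}
\begin{proof}
Write $\nu_e=b_e/2$. An unguided edge has $D\ge2\nu_eT-J$, and a positive edge has $D\ge-q_eT+J$. This gives $D_e^0\ge0$.

With no positive edge, $T_i\ge(\nu_j+\nu_l)/2$ and $J_i=\nu_j\nu_l$, so the sum is nonnegative. If only edge $1$ is positive, add the three bounds
\[
D_1\ge-q_1(\nu_2+\nu_3),\qquad D_2\ge2\nu_2q_1-q_1\nu_3,\qquad D_3\ge2\nu_3q_1-q_1\nu_2 .
\]
For~\eqref{eq:two}, add $D_1\ge-\delta_1(q_2+\nu_3p_2)+\nu_3q_2$, the symmetric bound for $D_2$, and $D_3\ge b(s-J)-\sigma J$.
\end{proof}

\begin{theorem}\label{thm:c}
With $\Lambda=6$ and $k=\frac53$, the pivot procedure for CCC has expected cost at most $\sum_eB_e$.
\end{theorem}

\subsection{Proof for Theorem~\ref{thm:c}}

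An edge that lies inside no class is cut. If it is negative, it costs nothing. If it is colored, then $y^*\le\frac12$, so $B_e\ge1$ pays for it. It remains to prove~\eqref{eq:goal} inside a class $V_c$.

By~\eqref{eq:tangent}, $\beta^+(x)\ge\max\{0,\frac{10x-2}3\}\ge2f(x)$. So positive edges have $B_e\ge2p_e$, and Lemma~\ref{lem:unguided} applies. Three types of triangles remain.

For the last two types we assume $y_1\ge y_2$ and put $\pi=q_1q_2$. Taking $\delta_i=2q_i-1$ in~\eqref{eq:two} gives
\begin{equation}\label{eq:ctwo}
D_1+D_2+D_3\ge s-4\pi+b\,(1+2\pi-J)-\sigma J .
\end{equation}

\subsubsection{$(+,+,+)$ Triangles}
We have
\[
D_i\ge(2p_i-1)T_i+J_i=2p_i-p_j-p_l+2q_i(1-T_i).
\]
The sum over $i$ is nonnegative.

\subsubsection{$(+,+,-)$ Triangles}
Since $y_3\ge t$, we have $b\ge\min\{2,4t\}\ge2J$ by Lemma~\ref{lem:joint}(c). So~\eqref{eq:ctwo} is at least $s-4\pi+J(1+4\pi-2J)$. This is concave in $J\in[\max\{0,s-1\},q_2]$. We check the endpoints, using $4\pi\le s^2$.
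\begin{itemize}
\item At $J=0$, where $s\le1$, it is at least $s-s^2\ge0$.
\item At $J=s-1\ge0$, it is at least $(s-1)(s^2-3s+3)\ge0$.
\item At $J=q_2$, it equals $q_1(1-2q_2)^2+2q_2p_2\ge0$.
\end{itemize}

\subsubsection{$(+,+,\circ)$ Triangles}
If $q_1\le\frac12$, then $s-4\pi\ge0$ and~\eqref{eq:ctwo} is nonnegative. So let $q_1>\frac12$, that is, $\delta_1>0$. We first show
\begin{equation}\label{eq:spare}
b\ge\delta_1+\tfrac12p_1J .
\end{equation}
The common endpoint of edges $1$ and $3$ has mass at least $y_1$ on color $c$. Hence edge $3$ has $y^*\le x_1$. It also has $o\ge t$. The formula in~\eqref{eq:colorbudget} is nondecreasing in $o$. It is nonincreasing in $y^*$ as long as $y^*+o\le1$, and $x_1+t\le1$. Evaluating it at $(y^*,o)=(x_1,t)$ gives
\[
B_3\ge\beta^+(y_1)+\frac{3x_1t}{(1+y_1)(1+y_1-t)}\ge2q_1+\frac{3x_1t}{(1+y_1)^2}.
\]
If $p_1=0$, this proves~\eqref{eq:spare}. Otherwise $y_1<\frac45$, $x_1\ge p_1$ and $t\ge\frac35J$. The last term is then at least $\frac59p_1J$, which again proves~\eqref{eq:spare}.

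Put $M=1+2\pi-J$. Since $J\le q_2$, we have $M\ge1+q_2\delta_1$. The right side of~\eqref{eq:ctwo} equals $bM-\delta_1q_2-\delta_2q_1$. If $\delta_2\le0$, it is at least $\delta_1(M-q_2)\ge0$.

Otherwise use $\delta_2\le\delta_1$ and $M-s=p_1p_2+\pi-J\ge p_1(p_2-J)$. The right side of~\eqref{eq:ctwo} is then at least
\[
\delta_1p_1(p_2-J)+\tfrac12p_1J(1+q_2\delta_1)
=p_1\Bigl[\delta_1p_2\bigl(1-\tfrac J2\bigr)+\tfrac J2(1-\delta_1)\Bigr]\ge0 .
\]
This proves Theorem~\ref{thm:c}.\qed

\subsection{Classical Correlation Clustering}\label{sec:cc}

By Theorem~\ref{thm:clb}, a factor below $\frac32$ requires some triangles to pay for others. We arrange this with a variance inequality, an idea due to~\cite{Cao} and put in explicit form in~\cite{GS}.

\begin{theorem}\label{thm:cc}
With $\Lambda=\frac92$ and $k=2$, inequality~\eqref{eq:goal} holds for unweighted CC.
\end{theorem}

For each pivot, the number of its positive neighbors that join has nonnegative variance. Summing over the pivots in $W$ gives
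\[
\sum_{e\text{ positive}}p_eq_e+\sum_{\text{triangles}}\ \sum_{i:\ j,l\text{ positive}}(J_i-q_jq_l)\ge0 .
\]
It therefore suffices to prove $D^0_e\ge0$ for negative edges, $2D_e^0\ge\frac54p_eq_e$ for positive edges, and, for each triangle,
\[
\Delta:=D_1+D_2+D_3-\tfrac54\sum_{i:\ j,l\text{ positive}}(J_i-q_jq_l)\ \ge\ 0 .
\]

For a positive edge write $\beta_e=\beta^+(x_e)$ and $d_e=p_e-\frac12\in[-\frac12,\frac12]$. On $\frac14\le x_e\le\frac34$ we have $d_e=2(x_e-\frac12)$. By~\eqref{eq:tangent} and the monotonicity of $\beta^+$,
\begin{equation}\label{eq:beta}
\beta_e-\tfrac34\ \ge\ \tfrac54d_e+
\begin{cases}\frac13d_e^2,&\frac14\le x_e\le\frac12,\\[2pt] \frac27d_e^2,&x_e\ge\frac12.\end{cases}
\end{equation}
Since $\beta^+(\frac15)>\frac18$, it follows that
\begin{equation}\label{eq:lin}
\beta_e\ge\tfrac18+\tfrac54p_e\qquad\text{whenever }x_e\ge\tfrac15 .
\end{equation}

For $x_e<\frac15$ we have $p_e=0$. So $\beta_e\ge p_e$ always, and Lemma~\ref{lem:unguided} covers negative edges and all triangles with at most one positive edge. For a positive edge, $D_e^0=\beta_e-p_e$. The required bound on it is trivial if $p_e=0$. Otherwise~\eqref{eq:lin} gives $2D_e^0-\frac54p_eq_e\ge\frac14-\frac34p_e+\frac54p_e^2>0$.

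\subsubsection{$(+,+,+)$ Triangles}

Let $x_1\le x_2\le x_3$. Substituting $J_i=q_j+q_l-T_i$ and $q_i=\frac12-d_i$ gives
\begin{equation}\label{eq:ppp}
\Delta=\tfrac3{16}-\tfrac34\sum_id_i+\tfrac54(d_1d_2+d_1d_3+d_2d_3)+\sum_i\bigl(\beta_i-\tfrac34\bigr)T_i .
\end{equation}
We always have $\max\{q_j,q_l\}\le T_i\le\min\{1,q_j+q_l\}$. Put $\eta=x_1+x_2-x_3$. By~\eqref{eq:t}, $y_3-t\le\eta$, so Lemma~\ref{lem:joint}(a) also gives
\begin{equation}\label{eq:T}
T_1\le q_2+\eta,\qquad T_2\le q_1+\eta .
\end{equation}
In Cases 1--4 we insert~\eqref{eq:beta} into~\eqref{eq:ppp}. Its right side is nonpositive for $x_i\le\frac12$, where we use an upper bound on $T_i$. It is nonnegative for $x_i\ge\frac12$, where we use a lower bound.

\emph{Case 1: $x_1\ge\frac12$.} From $T_1\ge q_2$ and $T_2,T_3\ge q_1$ we get
\[
\Delta\ge\tfrac3{16}-\tfrac18(d_1+d_2+d_3)+\tfrac54d_2(d_3-d_1)\ge0 .
\]

\emph{Case 2: $\frac14\le x_1\le\frac12\le x_2$.} Put $a=-d_1$ and $r=d_2+d_3\in[0,1]$. From $T_1\le1-r$ and $T_2,T_3\ge\frac12+a$ we get
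\[
\Delta\ge\tfrac3{16}+\tfrac34a-\tfrac18r+(1-r)\bigl(\tfrac13a^2-\tfrac54a\bigr).
\]
This is affine in $r$. It equals $\frac13(a-\frac34)^2$ at $r=0$ and $\frac1{16}+\frac34a$ at $r=1$.

\emph{Case 3: $\frac14\le x_1\le x_2\le\frac12\le x_3$.} Put $a=-d_1$, $a'=-d_2$ and $d=d_3$, so that $a\ge a'\ge0$. Then $\eta\le\frac12(1-a-a'-d)$, and~\eqref{eq:T} gives
\[
T_1\le1-\tfrac12(a-a'+d),\qquad T_2\le1-\tfrac12(a'-a+d).
\]
Both upper bounds are at least $\frac12$. Together with $T_3\ge\frac12+a$, this yields
\begin{align*}
\Delta&\ge\tfrac3{16}+\bigl(\tfrac{19}{24}a^2-\tfrac12a\bigr)+\bigl(\tfrac{19}{24}a'^2-\tfrac12a'\bigr)+\bigl(\tfrac17d^2-\tfrac18d\bigr)+\tfrac58d(a-a')\\
&\ge\tfrac3{16}-\tfrac3{38}-\tfrac3{38}-\tfrac7{256}>0 .
\end{align*}

\emph{Case 4: $\frac14\le x_1$ and $x_3\le\frac12$.} All $d_i$ are nonpositive. From $T_i\le1$ we get
\[
\Delta\ge\tfrac13\bigl(d_1+d_2+d_3+\tfrac34\bigr)^2+\tfrac7{12}(d_1d_2+d_1d_3+d_2d_3)\ge0 .
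\]

\emph{Case 5: $x_1<\frac14$.} Now $q_1=T_2=T_3=1$, and~\eqref{eq:ppp} becomes
\[
\Delta=\tfrac34-2(p_2+p_3)+\tfrac54p_2p_3+\beta_2+\beta_3+\bigl(\beta_1-\tfrac34\bigr)T_1 .
\]
Suppose $x_2<\frac14$. Then $T_1=1$ and $x_3\le x_1+x_2<\frac12$. Since $\beta^+(x)\ge3x^2$ on $[0,\frac12]$,
\[
\Delta=\beta_1+\beta_2+\beta_3-2p_3\ge\tfrac92x_3^2-\max\{0,4x_3-1\}\ge0 .
\]
Suppose instead that $x_2\ge\frac14$, and put $\mu=\frac12(p_2+p_3)$. Since $p_3-p_2\le2(x_3-x_2)\le2x_1$, we have $p_2p_3\ge\mu^2-x_1^2$. By~\eqref{eq:T}, we also have $T_1\le1-\mu+x_1$. Now use~\eqref{eq:lin} for edges $2$ and $3$, together with $\beta_1(1+x_1)=\frac92x_1^2$ and $\beta_1\le\frac9{40}$:
\[
\Delta\ge\tfrac14+\Bigl[\tfrac54\mu^2-\bigl(\tfrac34+\beta_1\bigr)\mu\Bigr]+\Bigl[\tfrac{13}4x_1^2-\tfrac34x_1\Bigr]
\ge\tfrac14-\tfrac15\bigl(\tfrac{39}{40}\bigr)^2-\tfrac9{208}>0 .
\]

\subsubsection{$(+,+,-)$ Triangles}

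Let $y_1\ge y_2$ and $\pi=q_1q_2$. Then $\Delta$ is at least the right side of~\eqref{eq:two}, with $\sigma=1$, plus $\frac54(\pi-J)$. Also $b\ge b(t):=\min\{2,\beta^-(t)\}$, and $b(\cdot)$ is concave and nondecreasing.

\emph{Case 1: $x_1\ge\frac15$.} By~\eqref{eq:lin} we may take $\delta_i=\frac54q_i-\frac38$. This gives
\[
\Delta\ge\Phi:=\tfrac38s-\tfrac54\pi-\tfrac94J+b(t)\bigl(\tfrac38+\tfrac{11}{16}s+\tfrac54\pi-J\bigr).
\]
Fix $y_1$ and $y_2$. The last factor is positive, and it is affine and nonincreasing in $t$ by Lemma~\ref{lem:joint}(a). So $\Phi$ is concave in $t$, and it suffices to check the two endpoints in Lemma~\ref{lem:joint}(b). If $J=0$ at an endpoint, then $s\le1$ and $\Phi\ge\frac38s-\frac5{16}s^2\ge0$. Assume $J>0$. Since $t\ge J/2$,
\begin{equation}\label{eq:b}
b(t)\ge\beta^-(J/2)\ge\tfrac3{16}J(9-J).
\end{equation}

At the lower endpoint, $s=1+J$, and $\Phi$ is affine in $\pi\in[J,\frac14(1+J)^2]$. For $\pi=J$, inequality~\eqref{eq:b} gives
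\begin{equation}\label{eq:corner}
256\,\Phi\ge96-341J+354J^2-45J^3\ge96-341J+309J^2>0 .
\end{equation}
For $\pi=\frac14(1+J)^2$, it gives
\[
256\,\Phi\ge16-46J-11J^2+120J^3-15J^4\ge105J\bigl(J-\tfrac25\bigr)^2+\bigl(73J^2-\tfrac{314}5J+16\bigr)>0 .
\]
Here and below, each final quadratic has negative discriminant.

At the upper endpoint, $J=q_2$ and $t=y_2\ge\frac14+\frac J2$. Since $b(\frac14)>\frac45$ and $b(\frac34)=2$, concavity gives $b(t)\ge\frac45+\frac65J$. The expression $\Phi$ is affine in $q_1\in[J,1]$. For $q_1=1$, the bound~\eqref{eq:corner} applies. For $q_1=J$,
\[
\Phi\ge\tfrac3{10}-\tfrac34J+\tfrac15J^2+\tfrac32J^3=\tfrac32J\bigl(J-\tfrac12\bigr)^2+\bigl(\tfrac{17}{10}J^2-\tfrac98J+\tfrac3{10}\bigr)>0 .
\]

\emph{Case 2: $x_1<\frac15$.} Now $q_1=1$ and $J=q_2$. Taking $\delta_1=1$ gives
\[
\Delta\ge-2q_2-\delta_2+b\,(1+q_2).
\]
If $x_2<\frac14$, then $q_2=1$ and $t\ge\frac12$. So $b\ge\frac32$, and $\delta_2=1$ gives $\Delta\ge0$.

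Otherwise take $\delta_2=\frac54q_2-\frac38$. If $q_2=0$, then $\Delta\ge\frac38$. If $q_2>0$, then $t\ge y_2-x_1\ge\frac1{20}+\frac12q_2$. Since $b(\frac1{20})>\frac16$ and $b(\frac{11}{20})>\frac16+\frac75$, concavity gives $b\ge\frac16+\frac75q_2$. Hence
\[
\Delta\ge\tfrac{13}{24}-\tfrac{101}{60}q_2+\tfrac75q_2^2>0 .
\]
This proves Theorem~\ref{thm:cc}.\qed

\medskip
Theorem~\ref{thm:main} follows from Lemma~\ref{lem:mix} and Theorems~\ref{thm:solve}, \ref{thm:w}, \ref{thm:c} and~\ref{thm:cc}.

\section{Conclusion}\label{sec:con}

A pivot rule with one shared threshold rounds the cluster LP with factor $\frac{12}7$ for pseudometric weights, $\frac32$ with colors, and $\frac{18}{13}$ in the classical case. The first two values are the exact limits of triple-based certificates.

The main open question is whether any of the three integrality gaps equals $\frac43$. For the two generalizations, Theorems~\ref{thm:wlb} and~\ref{thm:clb} show that progress must go beyond such certificates, for example by transferring charge between triangles as in Section~\ref{sec:cc}. We have not been able to extend that argument to general pseudometrics or to several colors.

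\end{document}
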